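\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ent}[1]{h_{top}(#1)}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title[Entropy of $m$-fold Maps on Trees: a Short Proof]
{A Short Proof of the Entropy Bound for $m$-fold Maps on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of a theorem of Bobok and Nitecki: if a continuous self-map of a finite tree takes every value at least twice, and every value outside a countable set at least $m$ times, then its topological entropy is at least $\log m$.
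\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the lower bound on the topological entropy $\ent{f}$ of a one-dimensional map that can be read off from the cardinalities of its preimage sets.

Following \cite{BN:trees}, we call a continuous map $f\colon X\to X$ \textbf{$2$-fold} if $\card f^{-1}(y)\geq2$ for every $y\in X$. It is \textbf{cocountably $m$-fold} if in addition $\card f^{-1}(y)\geq m$ for all $y$ outside a countable set. (Finite sets are counted as countable.)

The model for such bounds is the work of Misiurewicz and Przytycki \cite{MP}, whose method yields
\begin{equation}\label{eqn:main}
	\ent{f}\geq\log m
\end{equation}
when $f$ is a $C^{1}$ map of a compact manifold taking each regular value at least $m$ times. For continuous interval maps, Bobok proved \eqref{eqn:main} first in the $2$-fold case \cite{B1}, answering a question of Coven, and then in the cocountably $m$-fold case \cite{B2}. On the circle the statement is false, but Bobok and Nitecki \cite{BN:mfold} showed that it becomes true if the diameters of the preimage sets are bounded away from zero. They then proved that trees need no such extra hypothesis.

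\begin{theorem}[Bobok and Nitecki \cite{BN:trees}]\label{thm:main}
	Every cocountably $m$-fold map $f\colon T\to T$ of a finite tree satisfies
	$$\ent{f}\geq\log m.$$
\end{theorem}

The theorem fails if even one point is allowed a single preimage \cite{BN:mfold}, or if the countable exceptional set is replaced by a closed nowhere dense one \cite[\S1]{BN:trees}.

The proof in \cite{BN:trees}, the only one we know of, codes orbits by $m$ overlapping sets. It then controls the ambiguity of the coding through a long analysis of the periodic orbits in the overlap. It also relies on the interval case \cite{B2} and on the existence of minimal subshifts of nearly full entropy.

The proof given here uses no coding and no analysis of periodic orbits. About entropy it needs only the definition and the formula $\ent{f^{N}}=N\ent{f}$. The main point is that on a tree the diameter hypothesis of \cite{BN:mfold} holds automatically, once we pass to a suitable iterate and to a minimal \emph{backward} invariant subtree. In \S\ref{sec:entropy} we show, for an arbitrary compact metric space, how a diameter bound keeps a random backward orbit away from a countable set and thereby gives \eqref{eqn:main}. In \S\ref{sec:trees} we record two simple facts about trees. The diameter bound is proved in \S\ref{sec:diam}, and the theorem is deduced in \S\ref{sec:main}.

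Several ingredients come from earlier work. Building separated sets from selected preimages, with full branching only at good points, is the idea of \cite{MP}. Random backward orbits with equally likely preimages are studied in connection with entropy by Misiurewicz and Rodrigues \cite{MR}, and counting the leaves of a rooted tree by following a random path is a device of Knuth \cite{Knuth}. Our open values play the part of the regular values of \cite{BN:mfold,BN:trees}. A reduction by iterates and subtrees, in that case forward invariant ones, also occurs in \cite[\S5]{BN:trees}.

The following example shows why a subtree is needed.

\begin{example}
	Define $f\colon[-1,1]\to[-1,1]$ by letting it map each of the intervals $[-1,0]$ and $J_{n}=[2^{-n-1},2^{-n}]$, $n\geq0$, onto itself in three affine laps of slopes $3,-3,3$. This map is cocountably $3$-fold. All iterated preimages of an interior point of $J_{n}$ lie in $J_{n}$, so every iterate of $f$ has preimage sets of arbitrarily small diameter. However, $S=[-1,0]$ satisfies $f^{-1}(S)\subset S$, and $\diam f^{-1}(y)=2/3$ for all $y\in S$.
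\end{example}

\section{Entropy via Random Backward Orbits}\label{sec:entropy}

In this section $g\colon X\to X$ is any continuous map of a compact metric space. A set $E\subset X$ is \textbf{$(n,\eps)$-separated} if for any distinct $x,x'\in E$ there is $j\in\{0,\dots,n-1\}$ with $\dist(g^{j}(x),g^{j}(x'))>\eps$. If $s(n,\eps)$ denotes the largest cardinality of such a set, then
$$\ent{g}=\sup_{\eps>0}\ \limsup_{n\to\infty}\frac1n\log s(n,\eps),$$
and $\ent{g^{N}}=N\ent{g}$ for all $N\geq1$; see \cite[Chapter 7]{Walters}.

A set $S\subset X$ is \textbf{backward invariant} under $g$ if $g^{-1}(S)\subset S$. A point $y$ is an \textbf{open value} of $g$ if $y$ is interior to $g(U)$ for every open set $U$ that meets $g^{-1}(y)$.

Fix an integer $m\geq2$ and a number $\delta>0$, and put $\theta=1-\frac1m$.

\begin{definition}
	For $\eps>0$, an \textbf{$\eps$-choice} at $y\in X$ is a subset of $g^{-1}(y)$ with at most $m$ points, such that any two of its points are more than $\eps$ apart, and some two are more than $\delta$ apart.
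\end{definition}

Suppose that $S$ is nonempty and backward invariant, and that for some $\eps>0$ we are given an $\eps$-choice $A(y)$ at every $y\in S$. The associated \textbf{random backward orbit} is the Markov chain $Y_{0},Y_{1},\dots$ in $S$ for which $Y_{0}$ is a fixed, arbitrarily chosen element of $S$ and $Y_{n+1}$ is drawn uniformly from $A(Y_{n})$. Each $Y_{n}$ takes finitely many values, so no regularity of $y\mapsto A(y)$ is required. The next two lemmas refer to this chain.

\begin{lemma}\label{lem:count}
	$\displaystyle\ent{g}\geq\liminf_{n\to\infty}\Exp\bigl[\log\card A(Y_{n})\bigr].$
\end{lemma}

\begin{proof}
	Let $E_{n}$ be the set of possible values of $Y_{n}$. Since $Y_{j}=g^{n-j}(Y_{n})$ for $j\leq n$, each $x\in E_{n}$ is reached by exactly one path, and so has probability
	$$\pi(x)=\prod_{j=0}^{n-1}\frac{1}{\card A(g^{n-j}(x))}.$$
	By concavity of the logarithm,
	$$\log\card E_{n}=\log\Exp\Bigl[\frac1{\pi(Y_{n})}\Bigr]
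		\geq\Exp\Bigl[\log\frac1{\pi(Y_{n})}\Bigr]
		=\sum_{j=0}^{n-1}\Exp\bigl[\log\card A(Y_{j})\bigr].$$
	The paths leading to distinct points $x,x'\in E_{n}$ first differ at some step $j\in\{1,\dots,n\}$. Then $g^{n-j}(x)$ and $g^{n-j}(x')$ are distinct points of a single $\eps$-choice. Hence $E_{n}$ is $(n,\eps)$-separated. Divide the last display by $n$ and let $n\to\infty$.
\end{proof}

The chain is unlikely to be found in a small set, and the estimate does not depend on $\eps$ or on the choices $A(y)$.

\begin{lemma}\label{lem:small}
	If $V\subset X$ satisfies $\diam g^{j}(V)\leq\delta$ for $0\leq j<k$, then
	$$\Prob(Y_{n}\in V)\leq\theta^{k}\quad\text{for all }n\geq k.$$
\end{lemma}

\begin{proof}
	A set $Z$ of diameter at most $\delta$ omits at least one of the at most $m$ points of $A(y)$, and it omits all of them unless $y\in g(Z)$. Therefore
	$$\Prob(Y_{i+1}\in Z)\leq\theta\,\Prob(Y_{i}\in g(Z))\quad\text{for all }i\geq0.$$
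	Apply this successively to $Z=V,g(V),\dots,g^{k-1}(V)$.
\end{proof}

\begin{theorem}\label{thm:entropy}
	Let $S\subset X$ be nonempty, closed and backward invariant under $g$. Suppose that, for some $\delta>0$ and some integer $m\geq2$,
	\begin{enumerate}
		\item every $y\in S$ has two preimages more than $\delta$ apart;
		\item all but countably many $y\in S$ are open values of $g$ with at least $m$ preimages.
	\end{enumerate}
	Then $\ent{g}\geq\log m$.
\end{theorem}

\begin{proof}
	Fix $\eta>0$. List the exceptions to (2) as a finite or infinite sequence $c_{1},c_{2},\dots$, and pick positive integers $k_{i}$ with $\sum_{i}\theta^{k_{i}}<\eta$. By continuity, $c_{i}$ has an open neighborhood $V_{i}$ with $\diam g^{j}(V_{i})\leq\delta$ for $0\leq j<k_{i}$.

	Any other point $y\in S$ has $m$ distinct preimages, which by (1) can be chosen with the first two more than $\delta$ apart. Surround them with open sets $U_{1},\dots,U_{m}$ so small that their mutual distances exceed some $\eps(y)>0$ and $\dist(U_{1},U_{2})>\delta$. As $y$ is an open value, it has an open neighborhood $W(y)\subset g(U_{1})\cap\dots\cap g(U_{m})$. At every point of $W(y)$ there is then an $\eps(y)$-choice with exactly $m$ points.

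	The sets $V_{i}$ and $W(y)$ cover the compact set $S$. Take a finite subcover, let $V$ be the union of the sets $V_{i}$ occurring in it, and let $\eps>0$ be smaller than $\delta$ and than each $\eps(y)$ for which $W(y)$ occurs in it. At each $z\in S\setminus V$ select an $\eps$-choice $A(z)$ with $m$ points. At each $z\in S\cap V$ select one with two points, using (1).

	For the resulting random backward orbit, Lemma \ref{lem:small} gives $\Prob(Y_{n}\in V)<\eta$ as soon as $n$ exceeds the finitely many $k_{i}$ involved in $V$. For these $n$,
	$$\Exp\bigl[\log\card A(Y_{n})\bigr]\geq(1-\eta)\log m.$$
	Thus $\ent{g}\geq(1-\eta)\log m$ by Lemma \ref{lem:count}, and $\eta$ was arbitrary.
\end{proof}

\section{Trees}\label{sec:trees}

A (finite) \textbf{tree} $T$ is a connected topological graph with finitely many vertices and edges and no simple closed curve. We fix a metric compatible with its topology. We write $[x,x']$ for the unique arc, possibly degenerate, from $x$ to $x'$. A \textbf{subtree} is a nonempty closed connected subset of $T$; it may be a single point. The \textbf{branches} at $p\in T$ are the finitely many components of $T\setminus\{p\}$. We use the following standard properties.
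\begin{enumerate}
	\item[(T1)] A subset of $T$ is connected if and only if it contains $[x,x']$ whenever it contains $x$ and $x'$. Hence a nonempty intersection of subtrees is a subtree, and $g([x,x'])\supset[g(x),g(x')]$ for every continuous $g\colon T\to T$.
	\item[(T2)] If $B$ is a branch at $p$, then $\overline{B}=B\cup\{p\}$ and $T\setminus B$ are subtrees.
	\item[(T3)] If $B$ is a branch at $p$, then an arc from a point of $B$ to a point outside $B$ contains all points of $B$ sufficiently close to $p$. Indeed, the arc must leave $B$ through $p$, and near $p$ the branch $B$ is a single interval ending at $p$.
\end{enumerate}

The first lemma is a version of the classical fact that a real function on an interval has only countably many local extreme values.

\begin{lemma}\label{lem:open}
	For any continuous $g\colon T\to T$, all but countably many points of $T$ are open values of $g$.
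\end{lemma}

\begin{proof}
	Let $\{U_{i}\}$ be a countable base of $T$ consisting of connected open sets. A point which is not an open value lies in the boundary of some $g(U_{i})$. This set is connected, so its boundary has at most two points interior to each edge, and is therefore finite.
\end{proof}

\begin{definition}
	A \textbf{fan} at $q\in T$ is a union of at least one, but not all, of the branches at $q$. Two sets are \textbf{nested} if one contains the other, equality being allowed.
\end{definition}

By (T2), the closure of a fan $U$ at $q$ is the subtree $U\cup\{q\}$.

\begin{lemma}\label{lem:nested}
	There is an integer $K\geq2$, depending only on $T$, such that any list of $K$ fans has two nested entries.
\end{lemma}

\begin{proof}
	There are only finitely many fans at vertices. At a point $q$ interior to an edge $[u,v]$ there are exactly two fans, namely the branch containing $u$ and the branch containing $v$. As $q$ moves from $u$ to $v$, the first increases and the second decreases. So the collection of all fans is a union of finitely many families, each totally ordered by inclusion. Take $K$ greater than the number of these families.
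\end{proof}

\section{The Diameter of Preimage Sets}\label{sec:diam}

In this section we verify the first hypothesis of Theorem \ref{thm:entropy}, using only the $2$-fold property. Note that a $2$-fold map is surjective and that its iterates are $2$-fold.

We say that nonempty sets $Z_{k}$ \textbf{shrink to} $q$ if every neighborhood of $q$ contains $Z_{k}$ for all large $k$. When preimage sets shrink to a point, the preimage of an entire branch takes a very simple form.

\begin{lemma}\label{lem:fan}
	Let $g\colon T\to T$ be $2$-fold, let $B$ be a branch at $p$, and let $y_{k}\in B$ converge to $p$. If the sets $g^{-1}(y_{k})$ shrink to $q$, then $g^{-1}(B)$ is a fan at $q$.
\end{lemma}

\begin{proof}
	By continuity $g(q)=p$, so $q\notin g^{-1}(B)$. Suppose $g(x)\in B$ and $g(x')\notin B$. By (T1) and (T3), $g([x,x'])$ contains $y_{k}$ for all large $k$. Thus the closed set $[x,x']$ meets $g^{-1}(y_{k})$ for all large $k$, and so contains $q$. It follows that no branch at $q$ meets both $g^{-1}(B)$ and its complement. Hence $g^{-1}(B)$ is a union of branches at $q$. It is nonempty because $g$ is surjective, and it omits some branch because $p$ has a preimage other than $q$.
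\end{proof}

\begin{prop}\label{prop:diam}
	If $f\colon T\to T$ is $2$-fold, then there are an iterate $g=f^{N}$, $N\geq1$, and a subtree $S$, backward invariant under $g$, such that
	$$\inf_{y\in S}\diam g^{-1}(y)>0.$$
\end{prop}

\begin{proof}
	Take $K$ from Lemma \ref{lem:nested}, and set $N=K!$ and $g=f^{N}$. Consider the subtrees that are backward invariant under $g$. They include $T$ and, by compactness and (T1), the intersection of any chain of them. By Zorn's lemma there is a minimal one, $S$.

	Suppose that $\diam g^{-1}(y_{k})\to0$ for some sequence $y_{k}\in S$. After passing to a subsequence, $y_{k}$ converges to a point $p\in S$ and the sets $g^{-1}(y_{k})\subset S$ shrink to a point $q\in S$. Since $\diam g^{-1}(p)>0$, only finitely many terms $y_{k}$ equal $p$. We may therefore assume that all $y_{k}$ lie in one branch $B$ at $p$.

	For $1\leq j\leq N$, surjectivity gives $f^{-j}(y_{k})=f^{N-j}(g^{-1}(y_{k}))$, and these sets shrink to $f^{N-j}(q)$. By Lemma \ref{lem:fan} applied to $f^{j}$, the set $f^{-j}(B)$ is a fan at $f^{N-j}(q)$. In particular $U=g^{-1}(B)$ is a fan at $q$.

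	By Lemma \ref{lem:nested}, $f^{-i}(B)$ and $f^{-j}(B)$ are nested for some $1\leq i<j\leq K$. So are their images under the surjection $f^{i}$, which are $B$ and $f^{-d}(B)$ with $d=j-i$. Hence the sequence
	$$B,\ f^{-d}(B),\ f^{-2d}(B),\ \dots$$
	is monotone under inclusion. Since $d$ divides $N$, the sets $B$ and $U$ are nested. There are two cases.
	\begin{enumerate}
		\item Suppose $B\subset U$. Then $g^{-1}(T\setminus B)=T\setminus U\subset T\setminus B$. Thus $S\cap(T\setminus B)$ is a backward invariant subtree which contains $p$ but none of the $y_{k}$.

		\item Suppose $U\subsetneq B$. Then $q\in\overline{U}\subset B\cup\{p\}$. Also $q\neq p$, because a fan at $p$ cannot be a proper subset of a branch at $p$. So $\overline{U}=U\cup\{q\}\subset B$, and $g^{-1}(\overline{U})\subset g^{-1}(B)=U$. Thus $S\cap\overline{U}$ is a backward invariant subtree which contains $q$ but not $p$.
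	\end{enumerate}
	Both cases contradict the minimality of $S$.
\end{proof}

\section{Proof of Main Theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
	We may assume $m\geq2$. Take $g=f^{N}$ and $S$ from Proposition \ref{prop:diam}. Then $S$ is nonempty, closed and backward invariant under $g$, and hypothesis (1) of Theorem \ref{thm:entropy} holds for small $\delta>0$.

	Let $C$ be the countable set of points with fewer than $m$ preimages under $f$. If $y$ lies outside the countable set $C\cup f(C)\cup\dots\cup f^{N-1}(C)$, then $f^{-j}(y)$ is disjoint from $C$ for $0\leq j<N$, and so $\card g^{-1}(y)\geq m^{N}$. Together with Lemma \ref{lem:open}, this gives hypothesis (2) with $m^{N}$ in place of $m$. Therefore
	\[
		\ent{f}=\frac1N\,\ent{g}\geq\frac1N\log m^{N}=\log m.\qedhere
	\]
\end{proof}

\begin{remark}
	Lemma \ref{lem:open} and its proof are valid on any finite graph. So Theorem \ref{thm:entropy}, with $S=X$, gives \eqref{eqn:main} for every cocountably $m$-fold graph map whose preimage sets have diameters bounded away from zero. This includes the circle theorem of \cite{BN:mfold}.
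\end{remark}

\end{document}
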